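# A short proof of the Schweinsberg–Durrett approximation for a selective sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweinsberg and Durrett proved that the ancestral partition at a neutral locus linked to a selective sweep is within $O((\log N)^{-2})$ of a stick-breaking partition, when the recombination probability $r$ is $O(1/\log N)$. We give a short, elementary proof with the sharper error $O(r^2+(\log N)/N)$. Conditioning on the first step of the Moran model gives a linear recurrence for the law of the partition. A binomial average of explicit matrix products solves this recurrence up to a small residual, and a telescoping sum turns the residual into the error bound.

## 1. Introduction

### The model and the theorem

Fix $0<s<1$ and $0\le r\le s$, and put
$$M=2N,\qquad q=1-s,\qquad \rho=r/s,\qquad L=\lfloor Ms\rfloor .$$

A population consists of $M$ individuals, each of type $B$ or $b$. In each step a *victim* and a *parent* are chosen independently and uniformly. The victim is replaced by a newborn of the parent's type, except that a replacement of a $B$ by a $b$ is cancelled with probability $s$. The newborn inherits its gene at a neutral locus from a *donor*. With probability $1-r$ the donor is the parent. Otherwise it is chosen independently and uniformly from the $M$ individuals.

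Start with one $B$ and condition on fixation of $B$. At the time of fixation, sample $n$ distinct individuals uniformly and trace their neutral genes back to time $0$. Let $\Theta$ be the partition of $\{1,\dots,n\}$ according to the ancestor at time $0$. The block descending from the initial $B$, if there is one, is *marked*.

The approximating law $Q=Q_{r,s,L}$ is defined as follows. Let $V_1=1$. Let $V_2,\dots,V_L$ be independent, where $V_j$ is $\mathrm{Beta}(1,j-1)$ with probability $\rho$ and is $0$ otherwise. Put
$$Y_j=V_j\prod_{i=j+1}^L(1-V_i).$$
Given $(Y_j)$, draw $Z_1,\dots,Z_n$ independently with this distribution, and partition $\{1,\dots,n\}$ according to their values. Independently, with probability $s/(s+rq)$, mark the block $\{i:Z_i=1\}$ if it is nonempty. Then $Q$ is the law of this marked partition.

**Theorem.** *There is a constant $C=C(n,s)$ such that, for all $M\ge\max(n,1/s)$ and $0\le r\le s$,*
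$$\sum_\pi\big|\mathbb P(\Theta=\pi)-Q_{r,s,L}(\pi)\big|\le C\Big(r^2+\frac{\log M}{M}\Big).$$

For $r\le C_0/\log N$ the right side is $O((\log N)^{-2})$. This is the main theorem of Schweinsberg and Durrett [13, Theorem 1.2].

### Previous work

The hitchhiking effect was described by Maynard Smith and Haigh [10]. Kaplan, Hudson and Langley [9] studied it by following lineages labelled with their selected type. Barton [1] showed that the randomness at the start of the sweep matters. The law $Q$ was introduced in [4].

The best previous bound I know for this model is the $O((\log N)^{-2})$ of [13], and I know of no other proof of it. That proof cuts the sweep when the number of $B$'s reaches $(\log N)^a$, with $a>4$. It then uses means and covariances of upcrossing numbers, time reversal, approximate independence of lineages, a coupling with a branching process, and a case-by-case comparison of partition probabilities.

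Etheridge, Pfaffelhuber and Wakolbinger [7] proved the analogous result for the Wright–Fisher diffusion. They pass from a structured coalescent to a marked coalescent, and then, by a random time change, to a marked Yule tree. Their conclusion about the Moran model uses the theorem of [13]. Related approximations cover several neutral loci [12], recurrent mutation [8] and varying population size [3].

### What is new

The proof below works with a deterministic recurrence for vectors of fixed dimension. It needs no division of the sweep into phases, no estimates for the path of the sweep, no coupling of processes and no enumeration of partitions. It has three steps.

1. The exact law solves a recurrence that is stable under perturbation (Section 2).
2. A binomial identity gives an approximate solution in terms of a matrix product (Section 3).
3. The law $Q$ is almost the same matrix product (Section 4).

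The error bound is also sharper than that of [13] when $r=o(1/\log N)$.

Several ideas come from earlier work. The Yule tree of immortal lines [11, 13] suggested the approximate solution, and [7] uses one such tree for the whole sweep. Linear equations indexed by the frequency of $B$ are used for other quantities in [2, 6]. Lemma 3 is a thinning relation in the spirit of [14]. The urn description of $Q$ in Lemma 5 is essentially that of [5]. Everything needed is proved here, apart from textbook facts about Markov chains and Dirichlet distributions.

### Notation

Constants $C$, and those implied by $O(\cdot)$, depend only on $n$ and $s$. By enlarging $C$ in the theorem, we may assume $L\ge\max(n,2)$.

A *state* is a partition of $\{1,\dots,n\}$ with each block labelled $B$ or $b$. Marked partitions are identified with the states having at most one $B$-block. Measures on states are row vectors, with the $\ell^1$ norm. The norm of a matrix is the largest norm of its rows, so stochastic matrices have norm $1$. Let $\delta$ be the unit mass at the partition into singletons, all labelled $B$.

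We use two Markov generators on states:

- under $K$, each unordered pair of $B$-blocks merges into one $B$-block at rate $2$;
- under $R$, each $B$-block is relabelled $b$ at rate $1$.

For $j\ge2$ and $0\le\theta\le1$, put
$$P_j(\theta)=I+\frac{1-\theta}{j(j-1)}K+\frac{\theta}{j}R .$$
On states with at most $j$ $B$-blocks, $P_j(\theta)$ describes the following move. Place the $B$-blocks on distinct uniformly chosen sites in $\{1,\dots,j\}$. If a block is at site $j$, relabel it $b$ with probability $\theta$. Otherwise move it to a uniform site in $\{1,\dots,j-1\}$, where it merges with any block present. Hence:

**(P)** *Each row of $P_j(\theta)$ indexed by a state with at most $j$ $B$-blocks is a probability vector on states with at most $j-1$ $B$-blocks. In particular, $P_j(\theta)$ is stochastic for $j\ge n$.*

Finally, put
$$T_j=P_j(r),\qquad S_j=P_j(\rho)\quad(j\ge2),\qquad\qquad A_j=\Big(I-\frac{\rho q}{j}R\Big)^{-1}\quad(j\ge1).$$
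The matrix $A_j$ is stochastic, since it runs the chain $R$ for an exponential time of mean $\rho q/j$. Also $A_j=I+\frac{\rho q}{j}A_jR=I+O(r/j)$.

## 2. The first-step recurrence

Start the population with $k$ individuals of type $B$, without conditioning. If $B$ fixes, partition the sample by its ancestors at time $0$, and label each block with the type of its ancestor. Let $u_k(\xi)$ be the probability that $B$ fixes and the resulting state is $\xi$. Then
$$u_0=0,\qquad u_M=\delta,\qquad \mathrm{Law}(\Theta)=u_1/\|u_1\|.$$
By symmetry, given the state, the blocks sit on distinct uniformly chosen ancestors of the appropriate types.

Let $1\le k<M$, and write $\ell=M-k$ throughout. If the first step is not cancelled, it is of one of four kinds. The probability of each kind is $k\ell/M^2$ times the weight in the table.

| Kind | Weight | New number of $B$'s | Backward matrix | Chance that a given block of the newborn's type sits on the newborn |
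|---|---|---|---|---|
| $B$ replaces $b$ | $1$ | $k+1$ | $U_k$ | $1/(k+1)$ |
| $b$ replaces $B$ | $q$ | $k-1$ | $D_k$ | $1/(\ell+1)$ |
| $B$ replaces $B$ | $k/\ell$ | $k$ | $G_k$ | $1/k$ |
| $b$ replaces $b$ | $\ell/k$ | $k$ | $H_k$ | $1/\ell$ |

The backward matrices are the following stochastic matrices. Condition on the kind of step, and place the blocks uniformly on distinct individuals of their types in the population after the step. A block on the newborn moves to the donor, takes the donor's type, and merges with any other block there. If a state has too many blocks of some type to be placed, use the corresponding row of $I$.

Condition on the first step and apply the Markov property. Cancelled steps change nothing, so $(\mathcal Lu)_k=0$ for $1\le k<M$, where
$$(\mathcal Lu)_k:=u_{k+1}U_k+q\,u_{k-1}D_k-(1+q)u_k+\frac k\ell\,u_k(G_k-I)+\frac\ell k\,u_k(H_k-I).$$

**Lemma 1 (stability).** *For any row vectors $w_0=0,w_1,\dots,w_M$,*
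$$\|w_1-u_1\|\le\|w_M-\delta\|+\sum_{k=1}^{M-1}\|(\mathcal Lw)_k\|.$$

*Proof.* Put $z=w-u$ and $d_k=\|z_k\|$. Then
$$\Big(1+q+\frac k\ell+\frac\ell k\Big)z_k=z_{k+1}U_k+qz_{k-1}D_k+\frac k\ell z_kG_k+\frac\ell kz_kH_k-(\mathcal Lw)_k .$$
The four matrices are stochastic, so taking norms gives
$$d_k-qd_{k-1}\le d_{k+1}-qd_k+\|(\mathcal Lw)_k\|.$$
Sum over $k$, and use $d_0=0$ and $d_{M-1}\ge0$. ∎

**Lemma 2 (one step).** *In rows with at most $k+1$, respectively $k$, $B$-blocks,*
$$U_k=T_{k+1}-\frac rMR+O\Big(\frac1{k\ell}\Big),\qquad \frac k\ell(G_k-I)=\frac rMR+O\Big(\frac1{k\ell}\Big).\tag{1}$$
*The matrices $D_k-I$ and $\frac\ell k(H_k-I)$ vanish in rows with no $b$-block, and both are $O\big(\frac r\ell+\frac1{\ell^2}+\frac1{k\ell}\big)$.*

*Proof.* The donor of a $B$ newborn is a uniform $b$ with probability $r\ell/M$, and otherwise a uniform $B$. So, for states that can be placed,
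$$U_k=I+\frac{1-r\ell/M}{k(k+1)}K+\frac{r\ell}{M(k+1)}R+O\Big(\frac1{kM}\Big),\qquad G_k=I+\frac{r\ell}{Mk}R+O\Big(\frac1{k^2}\Big).$$
The first error accounts for a $B$-block landing on a $b$-block. The second accounts for all mergers. Substituting $\ell/M=1-k/M$ in $U_k$, and multiplying $G_k-I$ by $k/\ell$, gives (1).

If a state in (1) cannot be placed, it has too many $b$-blocks, so $\ell\le n$. Then (1) still holds, because $T_{k+1}-I$ and $\frac rMR$ are $O(1/k)=O(1/(k\ell))$.

A $b$ newborn can carry only a $b$-block. Its donor has type $B$ with probability $rk/M$, and carries another $b$-block with probability at most $n/\ell$. Thus $D_k-I$ and $H_k-I$ are $O\big(\frac1\ell(\frac{rk}M+\frac1\ell)\big)$, which gives the last claim. ∎

The two terms $\frac rMR$ in (1) have opposite signs. This suggests solving the simpler equation $w_{k+1}T_{k+1}+qw_{k-1}-(1+q)w_k=0$.

## 3. An approximate solution

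Let $J_k$ be the number of heads in the first $k$ tosses of a coin with heads probability $s$. The next identity reduces the simpler equation to a first-order one.

**Lemma 3 (binomial identity).** *Let $v_0,v_1,\dots$ be row vectors with $v_0=0$ and $v_1K=0$, and put $w_k=\mathbb E\,v_{J_k}$. For $k\ge1$, with $J=J_{k-1}+1$,*
$$w_{k+1}T_{k+1}+qw_{k-1}-(1+q)w_k=s^2\,\mathbb E\big[v_{J+1}T_{J+1}-v_JA_J^{-1}\big].\tag{2}$$

*Proof.* Conditioning on the first $k-1$ tosses gives
$$w_{k-1}=\mathbb E\,v_{J-1},\qquad w_k=\mathbb E[sv_J+qv_{J-1}],\qquad w_{k+1}=\mathbb E[s^2v_{J+1}+2sqv_J+q^2v_{J-1}].$$
Therefore
$$w_{k+1}+qw_{k-1}-(1+q)w_k=s^2\,\mathbb E[v_{J+1}-v_J].\tag{3}$$
Next, the relation $\frac1{m+1}\binom{m+1}{j+1}=\frac1{j+1}\binom mj$ shows that, for $m\ge0$,
$$\frac{\mathbb Ef(J_{m+1})}{m+1}=s\,\mathbb E\frac{f(J_m+1)}{J_m+1}\qquad\text{whenever }f(0)=0.\tag{4}$$
Taking $m=k$ and $f(j)=v_j$, we get
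$$\frac{w_{k+1}}{k+1}=s\,\mathbb E\frac{v_{J_k+1}}{J_k+1}=s^2\,\mathbb E\Big[\frac{v_{J+1}}{J+1}+\frac qs\,\frac{v_J}{J}\Big].\tag{5}$$
Multiply the first equality in (5) by $K/k$, and apply (4) with $m=k-1$ and $f(j)=v_{j+1}K/(j+1)$. This gives
$$\frac{w_{k+1}K}{k(k+1)}=s^2\,\mathbb E\frac{v_{J+1}K}{J(J+1)}.\tag{6}$$
Now (2) is the sum of (3), of (5) multiplied on the right by $rR$, and of (6) multiplied by $1-r$. ∎

Accordingly, define
$$v_0=0,\qquad v_j=v_{j+1}T_{j+1}A_j\quad(1\le j\le L),\qquad v_j=\delta\quad(j>L),$$
and put $w_k=\mathbb E\,v_{J_k}$. By (P) and downward induction, for $j\ge1$ the vector $v_j$ is a probability vector on states with at most $j$ $B$-blocks. In particular $v_1K=0$. Also, $w_k$ is a subprobability vector on states with at most $k$ $B$-blocks, and $w_0=0$, $w_1=sv_1$.

(As motivation only: $J_k$ plays the role of the number of immortal lines among $k$ individuals. In the Yule tree of these lines, $T_{j+1}$ describes a branch point and $A_j$ the period with $j$ lines.)

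**Proposition 4.** $\ \|\mathrm{Law}(\Theta)-v_1\|=O\big(r^2+(\log M)/M\big)$.

*Proof.* We bound the right side of Lemma 1. Put $\eta=r/\sqrt M+1/M$. Let $\chi$ be the column vector indicating the states with at least one $b$-block, and note that $K\chi=0$.

*Increments.* For $j\ge1$, the difference $v_j-v_{j+1}$ is either $0$ or
$$v_{j+1}(T_{j+1}A_j-I)=\frac{v_{j+1}K}{j(j+1)}+O\Big(\frac rj\Big).\tag{7}$$
Hence $\|v_j-v_{j+1}\|\le C/(j+1)$ and $(v_j-v_{j+1})\chi\le Cr/(j+1)$. Both inequalities also hold for $j=0$, since $v_0=0$. We have $w_k-w_{k+1}=s\,\mathbb E[v_{J_k}-v_{J_k+1}]$, and (4) with $f(j)=\mathbf 1_{\{j\ge1\}}$ gives $s\,\mathbb E\frac1{J_k+1}\le\frac1{k+1}$. Thus
$$\|w_k-w_{k+1}\|\le\frac C{k+1},\qquad (w_k-w_{k+1})\chi\le\frac{Cr}{k+1}\qquad(k\ge0).\tag{8}$$

*The cutoff at $L$.* We have $\mathbb E(J_M-L)^2\le M+1$. Hence $\mathbb E|J_M-L|=O(\sqrt M)$ and $\mathbb P(J_M<L/2)=O(1/M)$. For $j\ge L/2$, (7) gives
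$$\|v_j-\delta\|\le C\,(|j-L|+1)\Big(\frac rM+\frac1{M^2}\Big).$$
Therefore
$$\|w_M-\delta\|=O(\eta).\tag{9}$$
Let $e_k$ denote the left side of (2). The bracket on the right side of (2) vanishes when $J\le L$, and is $O(r/M+1/M^2)$ when $J>L$. Counting the heads after the $L$th head gives
$$s\sum_{k=1}^{M}\mathbb P(J_{k-1}\ge L)=\mathbb E(J_M-L)^+=O(\sqrt M).$$
Consequently
$$\sum_{k=1}^{M-1}\|e_k\|=O(\eta).\tag{10}$$

*The residual.* Let $1\le k<M$. Since $\delta\chi=0$, (8) and (9) show that both $w_{k-1}\chi$ and $w_k\chi$ are at most
$$C\eta+Cr\sum_{i=k}^M\frac1i=O\Big(\eta+r\log\frac Mk\Big).$$
Lemma 2 now gives
$$(\mathcal Lw)_k=e_k+\frac rM(w_k-w_{k+1})R+O\Big(\frac1{k\ell}\Big)+O\Big(\Big(\eta+r\log\frac Mk\Big)\Big(\frac r\ell+\frac1{\ell^2}\Big)\Big).$$
By (8), the second term is also $O(1/(k\ell))$.

To sum over $1\le k<M$, use $\log(M/k)\le\ell/k$, together with $\frac1\ell=\frac1M(1+\frac k\ell)$ and $\sum_k\log(M/k)\le M$. These give
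$$\sum_k\frac{\log(M/k)}{\ell^2}\le\sum_k\frac1{k\ell}=O\Big(\frac{\log M}M\Big),\qquad \sum_k\frac{\log(M/k)}{\ell}\le\sum_k\frac{\log(M/k)+1}{M}\le2 .$$
With (9), (10) and Lemma 1, we obtain
$$\|sv_1-u_1\|=O\Big(\eta\,(1+r\log M)+r^2+\frac{\log M}M\Big)=O\Big(r^2+\frac{\log M}M\Big).$$
The last step uses $r/\sqrt M\le r^2+1/M$ and $\log M\le\sqrt M$.

Finally, $\big|\|u_1\|-s\big|\le\|u_1-sv_1\|$, so
$$\Big\|\frac{u_1}{\|u_1\|}-v_1\Big\|\le\frac2s\,\|u_1-sv_1\|.\qquad∎$$

## 4. Comparison with stick-breaking

**Lemma 5.** $\ Q=\delta S_LS_{L-1}\cdots S_2A_1+O(1/M)$.

*Proof.* Colour balls $1,\dots,L$ in order. Ball $1$ has colour $1$. Ball $j\ge2$ receives the new colour $j$ with probability $\rho$, and otherwise copies the colour of a uniformly chosen earlier ball. Give the first $j$ balls weights $(X_1,\dots,X_j)$, uniform on the simplex and independent of the colouring process. Let $y^{(j)}$ be the vector of total weights of the colours $1,\dots,j$. We claim that
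$$y^{(j)}\overset{d}{=}\big((1-V_j)\,y^{(j-1)},\,V_j\big),\qquad V_j\text{ independent of }y^{(j-1)}.\tag{11}$$
There are two cases.

- Ball $j$ has a new colour. Its weight $X_j$ is $\mathrm{Beta}(1,j-1)$. The vector $(X_i/(1-X_j))_{i<j}$ is uniform on the smaller simplex and independent of $X_j$.
- Ball $j$ copies ball $i$. Transfer its weight to ball $i$. The new weight vector is Dirichlet with parameter $2$ at $i$ and $1$ elsewhere, so it has density $(j-1)x_i$ relative to the uniform law. Averaging over $i$ gives density $1$.

In both cases the new weights are independent of the first $j-1$ colours, which proves (11). By induction, $y^{(L)}\overset d=(Y_1,\dots,Y_L)$.

We may therefore take $Z_1,\dots,Z_n$ to be the colours of $n$ balls drawn independently according to their weights. Two given draws pick the same ball with probability $\sum_i\mathbb EX_i^2=2/(L+1)$. Given that all draws are distinct, they form a uniform sample without replacement, independent of the colouring. So at a cost of $O(1/M)$ we may use such a sample.

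Start from the state $\delta$, with its blocks on the sampled balls, and remove balls $L,L-1,\dots,2$ in turn. A $B$-block on ball $j$ is relabelled $b$ if that ball had a new colour. Otherwise it moves to the ball that was copied, merging with any block there. By symmetry, given the new state, the $B$-blocks are uniformly placed on the remaining balls. Thus removing ball $j$ is exactly the move $P_j(\rho)=S_j$.

At the end the blocks are the colour classes of the sample, and only $\{i:Z_i=1\}$ can have label $B$. The matrix $A_1$ retains this label with probability $1/(1+\rho q)=s/(s+rq)$, as the definition of $Q$ requires. ∎

**Proof of the theorem.** By Proposition 4, it remains to show that $\|v_1-Q\|=O(r^2+1/M)$.

Put $S_j'=A_jT_j$. The matrices $S_j$ and $S_j'$ are $O(1)$, and they are stochastic for $j\ge n$. Hence every product of them with distinct indices is $O(1)$. Since $T_{L+1}=I+O(1/M)$, the definition of $v_1$ gives
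$$v_1=\delta S_L'\cdots S_2'A_1+O(1/M).$$

Let $\Phi$ be the stochastic matrix that merges all $B$-blocks into one. Then $v_1\Phi=v_1$, $Q\Phi=Q$ and $K\Phi=0$. Put $F_1=A_1\Phi$ and $F_j=S_jF_{j-1}$. Using Lemma 5 and replacing the factors $S_j$ by $S_j'$ one at a time, we get
$$v_1-Q=\sum_{j=2}^L\delta S_L'\cdots S_{j+1}'\,(S_j'-S_j)F_{j-1}+O(1/M).\tag{12}$$

Since $K\Phi=0$, we have
$$F_j-\Phi=S_j(F_{j-1}-\Phi)+\frac\rho jR\Phi,\qquad F_1-\Phi=O(r).$$
Iterating gives $F_{j-1}-\Phi=O(r\log j)$ for $j\ge2$, and therefore
$$KF_{j-1}=O(r\log j).\tag{13}$$

Since $\rho-r=\rho q$, we have $T_j-S_j=\rho q\big(\frac{K}{j(j-1)}-\frac Rj\big)$. Hence
$$S_j'-S_j=A_j\big(T_j-A_j^{-1}S_j\big)=\rho q\,A_j\Big(\frac K{j(j-1)}+\frac{R(S_j-I)}{j}\Big).$$
By (13), $(S_j-I)F_{j-1}=O(r/j)$. Applying (13) once more,
$$(S_j'-S_j)F_{j-1}=O\Big(\frac{r^2\log j}{j^2}\Big).$$
The sum in (12) is therefore $O(r^2)$. ∎

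**Remark (the coin-tossing approximation).** The other theorem of [13] follows from the same sum. Replace $S_j'$ by the stochastic matrix $e^{\rho R/j}$. By (13),
$$(e^{\rho R/j}-S_j)F_{j-1}=O(r\log j/j^2).$$
Also $A_1=I+O(r)$ and $\sum_{j=2}^L1/j=\log M+O(1)$. The telescoping in (12) thus gives
$$Q=\delta e^{\rho(\log M)R}\Phi+O(r+1/M).$$
Under $\delta e^{\rho(\log M)R}\Phi$, each index independently joins the marked block with probability $M^{-r/s}$, and is otherwise an unmarked singleton. So the law of $\Theta$ is within $O(r+(\log M)/M)$ of this law. For $r\le C_0/\log N$, this is [13, Theorem 1.1].

## References

1. N. H. Barton, The effect of hitch-hiking on neutral genealogies, *Genet. Res.* 72 (1998), 123–133.
2. N. H. Barton, A. M. Etheridge and A. K. Sturm, Coalescence in a random background, *Ann. Appl. Probab.* 14 (2004), 754–785.
3. R. Brink-Spalink and C. Smadi, Genealogies of two linked neutral loci after a selective sweep in a large population of stochastically varying size, arXiv:1502.03837.
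4. R. Durrett and J. Schweinsberg, Approximating selective sweeps, *Theor. Popul. Biol.* 66 (2004), 129–138.
5. R. Durrett and J. Schweinsberg, Power laws for family sizes in a duplication model, *Ann. Probab.* 33 (2005); arXiv:math/0406216.
6. A. Eriksson, P. Fernström, B. Mehlig and S. Sagitov, An accurate model for genetic hitch-hiking, arXiv:0705.2286.
7. A. Etheridge, P. Pfaffelhuber and A. Wakolbinger, An approximate sampling formula under genetic hitchhiking, *Ann. Appl. Probab.* 16 (2006), 685–729.
8. J. Hermisson and P. Pfaffelhuber, The pattern of genetic hitchhiking under recurrent mutation, *Electron. J. Probab.* 13 (2008), 2069–2106.
9. N. L. Kaplan, R. R. Hudson and C. H. Langley, The "hitchhiking effect" revisited, *Genetics* 123 (1989), 887–899.
10. J. Maynard Smith and J. Haigh, The hitch-hiking effect of a favourable gene, *Genet. Res.* 23 (1974), 23–35.
11. N. O'Connell, Yule process approximation for the skeleton of a branching process, *J. Appl. Probab.* 30 (1993), 725–729.
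12. P. Pfaffelhuber and A. Studeny, Approximating genealogies for partially linked neutral loci under a selective sweep, arXiv:q-bio/0611029.
13. J. Schweinsberg and R. Durrett, Random partitions approximating the coalescence of lineages during a selective sweep, *Ann. Appl. Probab.* 15 (2005), 1591–1651; arXiv:math/0411069.
14. A. Sudbury and P. Lloyd, Quantum operators in classical probability theory. IV. Quasi-duality and thinnings of interacting particle systems, *Ann. Probab.* 25 (1997), 96–114.
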